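# The sharp threshold for recurrence in the quasi-periodic Littlewood problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $\ddot x+|x|^{\alpha-1}x=P(\theta+t\omega)$. Schließauf proved that if $\alpha\ge3$ and $P\in C^4(\mathbb T^N)$, then the escaping solutions form a null set for almost every phase $\theta$. We show that $P\in L^{(\alpha+1)/(\alpha-1)}$ suffices, and that this exponent is optimal for every rationally independent $\omega$ with $N\ge2$. For $1<\alpha<3$ we prove the same conclusion when $P$ has $(3-\alpha)/(2\alpha-2)$ derivatives in $L^2$ along the flow. This exponent is also optimal. The positive results hold for arbitrary stationary forcing and give recurrence of almost every solution.

## 1. Introduction

Let $\alpha>1$. We study
$$\ddot x+|x|^{\alpha-1}x=p_\theta(t),\qquad p_\theta(t)=P(\sigma_t\theta).\tag{1}$$
Here $(\sigma_t)$ is a jointly Borel flow on a separable metric space $M$, it preserves a probability measure $\mu$, and $P\in L^1(\mu)$ is real. The *quasi-periodic case* is $M=\mathbb T^N$ with Haar measure and $\sigma_t\theta=\theta+t\omega$. Almost periodic functions on their hulls and stationary random processes are other examples.

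For almost every $\theta$, the function $p_\theta$ is locally integrable, and solutions $z=(x,\dot x)$ are understood in the sense of Carathéodory. The *escaping set* is
$$E_\theta=\{z(0)\in\mathbb R^2:\ |z(t)|\to\infty\text{ as }t\to+\infty\}.$$

### Previous results

For periodic forcing, Morris [Mo] proved that all solutions of the cubic equation are bounded. A recent theorem of Lai [La] covers every odd integer $\alpha\ge3$ and every integrable periodic forcing.

With several frequencies, the boundedness theorems need both smoothness and arithmetic conditions. See Levi and Zehnder [LZ] for Diophantine frequencies, and [WY, HLL, X] for extensions.

Without arithmetic conditions, the best result I know is due to Schließauf [S1]. In the quasi-periodic case, he proved that escaping orbits form a null set for almost every $\theta$ if $\alpha\ge3$ and $P\in C^4(\mathbb T^N)$. He remarks that $C^2$ suffices if $\alpha>3$. His proof uses a criterion of Kunze and Ortega [KO], which is based on a recurrence lemma of Dolgopyat. This method was carried over to almost periodic time dependence in [S2, S3]. It relies on an adiabatic invariant, and hence on derivatives of the forcing.

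### New results

Put
$$q_\alpha=\frac{\alpha+1}{\alpha-1},\qquad s_\alpha=\frac{3-\alpha}{2(\alpha-1)}.$$
For $P\in L^2(\mu)$, let $\rho$ be its spectral measure, so that $\int P\,(P\circ\sigma_t)\,d\mu=\int e^{it\lambda}d\rho(\lambda)$. We write $P\in H^s_\sigma$ if
$$\|P\|_{H^s_\sigma}^2=\int(1+\lambda^2)^s\,d\rho(\lambda)<\infty.$$
This measures regularity along the flow only. In the quasi-periodic case, $H^s(\mathbb T^N)\subset H^s_\sigma$.

**Theorem 1.** *Assume one of the following:*

*(i) $\alpha\ge3$ and $P\in L^{q_\alpha}(\mu)$;*

*(ii) $1<\alpha\le3$ and $P\in H^{s_\alpha}_\sigma$.*

*Then for almost every $\theta$ and almost every $z(0)\in\mathbb R^2$, there are integers $n_j\to+\infty$ such that*
$$(\sigma_{n_j}\theta,z(n_j))\to(\theta,z(0)).$$
*The same holds in negative time. In particular, $E_\theta$ is a null set for almost every $\theta$.*

At $\alpha=3$, both hypotheses say that $P\in L^2$.

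**Corollary 2.** *The main theorem of [S1] holds for every continuous $P$.*

For $P\in C^1(\mathbb T^N)$, Theorem 1 covers all $\alpha\ge5/3$. For $P\in C^\infty(\mathbb T^N)$, it covers all $\alpha>1$. Neither exponent in the theorem can be lowered.

**Theorem 3.** *Let $\alpha>1$ and $N\ge2$, and let $\omega\in\mathbb R^N$ have rationally independent components. Let $1\le q<q_\alpha$. If $\alpha<3$, let also $0\le s<s_\alpha$. There is a Borel function $P$ on $\mathbb T^N$ such that:*

* *$P\in L^q(\mathbb T^N)$, and $P\in H^s_\sigma$ if $\alpha<3$;*
* *$p_\theta\in C^\infty(\mathbb R)$ for every $\theta$;*
* *$E_\theta$ has infinite Lebesgue measure for almost every $\theta$.*

Thus, for $\alpha\ge3$ and any such $\omega$, the conclusion of [S1] holds for all $P\in L^q(\mathbb T^N)$ **if and only if** $q\ge(\alpha+1)/(\alpha-1)$. It holds for all $P\in L^2(\mathbb T^N)$ if and only if $\alpha\ge3$.

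As in [S1], a null set of phases is excluded. The examples in Theorem 3 are not bounded, and I do not decide whether continuity of $P$ suffices when $\alpha<3$.

### Methods and credit

For Theorem 1 we estimate the flux through a moving curve, in the spirit of [MMP], and average over the size of the curve. The gain from averaging over frequencies is familiar from velocity averaging [GLPS]. Lai [La] uses it, with the same first-order corrector, to apply the twist theorem in the periodic problem. We use it on long time intervals and conclude by a counting argument related to the recurrence criteria in [At, KO].

Theorem 3 uses phase locking to a force of increasing frequency, known as phase stability or autoresonance [Mc, Su]. We combine it with randomization and the standard marker construction of ergodic theory.

## 2. Coordinates

Put $\beta=(\alpha-1)/2$, so that
$$q_\alpha=1+\frac1\beta,\qquad s_\alpha=\frac{1-\beta}{2\beta}.$$
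We write $|X|$ for the area of $X\subset\mathbb R^2$. In Sections 2–4, constants $C$ depend only on $\alpha$.

Let $c$ solve $c''+|c|^{\alpha-1}c=0$ with $c(0)=1$ and $c'(0)=0$, and let $\tau$ be its least period. Then $|c|^{\alpha+1}+(1+\beta)c'^2=1$. On the punctured plane we use the coordinates
$$x=a\,c(\varphi),\qquad \dot x=a^{1+\beta}c'(\varphi),\qquad \varphi\in\mathbb R/\tau\mathbb Z,\quad a>0,$$
and we put $a=0$ at the origin. The area element is $a^{1+\beta}d\varphi\,da$. With forcing $p$, the equation becomes
$$\dot a=p\,a^{-\beta}c'(\varphi),\qquad \dot\varphi=a^\beta-p\,a^{-1-\beta}c(\varphi).\tag{2}$$
Every solution therefore satisfies
$$\big|a(t_1)^{1+\beta}-a(t_0)^{1+\beta}\big|\le C\int_{t_0}^{t_1}|p|.\tag{3}$$

The restoring force is $C^1$. So for $J=[t_0,t_1]$ and $p\in L^1(J)$, solutions are unique, exist on all of $J$, and depend continuously on $p$ and on the initial value. The evolution map $\Phi_J$ is an area-preserving homeomorphism. To see this, use $\dot x-\int p$ as the second variable and apply Liouville's theorem.

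Write $D_b=\{a\le b\}$.

## 3. A flux inequality

For $A\ge1$, define
$$\Delta_A(J)=\frac1A\int_A^{2A}|\Phi_J(D_b)\,\triangle\,D_b|\,db.$$
By area preservation, $\Delta_A(J\cup J')\le\Delta_A(J)+\Delta_A(J')$ for adjacent intervals $J,J'$.

Write $c(\varphi)=\sum_kc_ke^{ik\nu\varphi}$ with $\nu=2\pi/\tau$. Since $c\in C^2$, we have $\sum k^4|c_k|^2<\infty$. Choose $k\ne0$ with probability proportional to $k^4|c_k|^2$, and independently choose $b$ uniformly in $[A,2A]$. Let $\pi_A$ be the law of $k\nu b^\beta$. Then
$$\pi_A\text{ is supported in }\{|\xi|\ge\nu A^\beta\}\text{ and has density at most }CA^{-\beta}.\tag{4}$$

**Lemma 4.** *Let $J=[t_0,t_1]$ and $p\in L^1(J)$, and put*
$$Q(t)=\bigg(\int\Big|\int_{t_0}^tp(t')e^{i\xi t'}dt'\Big|^2d\pi_A(\xi)\bigg)^{1/2}.$$
*Then*
$$\Delta_A(J)\le C\Big(A\,Q(t_1)+\int_J\big(Q^2+A^{-\beta}|p|\,Q\big)\,dt\Big).\tag{5}$$

*Proof.* Both sides are continuous in $p\in L^1(J)$. For the left side, this follows from continuous dependence and $|\partial D_b|=0$. We may therefore assume that $p$ is continuous.

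For $b\in[A,2A]$, put
$$u(t,\varphi)=b^{-\beta}\int_{t_0}^tp(t')\,c'\big(\varphi+b^\beta(t'-t)\big)\,dt'.$$
This function is $C^1$, vanishes at $t=t_0$, and satisfies $u_t+b^\beta u_\varphi=b^{-\beta}p\,c'$. Parseval's identity gives
$$\frac1A\int_A^{2A}\!\int_0^\tau(u^2+u_\varphi^2)\,d\varphi\,db\le CA^{-2\beta}Q(t)^2.\tag{6}$$

Let $h(r)=\frac A2\tanh(2r/A)$. Then
$$|h(r)|\le\min(|r|,A/2),\qquad 0<h'\le1,\qquad 1-h'(r)\le2|r|/A.$$
Put $G=a-b-h(u(t,\varphi))$, and let $U_t$ be the region $\{G\le0\}$, including the origin. Then $U_{t_0}=D_b$. By (2), the derivative of $G$ along solutions is
$$\dot G=p\,c'\big(a^{-\beta}-h'(u)b^{-\beta}\big)-h'(u)\,u_\varphi\big(a^\beta-b^\beta-p\,a^{-1-\beta}c\big).$$
On $\{G=0\}$ we have $A/2\le a\le5A/2$ and $|a-b|\le|u|$. Hence, on this curve,
$$a^{1+\beta}|\dot G|\le C\big(|p|(|u|+|u_\varphi|)+A^{2\beta}|u||u_\varphi|\big).\tag{7}$$

Let $\chi_j$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/j,\infty)$. Area preservation gives
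$$\int\big|\chi_j(G(t_1,\Phi_Jz))-\chi_j(G(t_0,z))\big|\,dz\le\int_J\int|\chi_j'(G)|\,|\dot G|\,dz\,dt.$$
Since $\partial_aG=1$, letting $j\to\infty$ yields
$$|\Phi_J(D_b)\,\triangle\,U_{t_1}|\le\int_J\int_0^\tau\big(a^{1+\beta}|\dot G|\big)\big|_{G=0}\,d\varphi\,dt.$$
We also have
$$|U_{t_1}\triangle D_b|\le CA^{1+\beta}\int_0^\tau|u(t_1,\varphi)|\,d\varphi.$$
Add these two bounds, insert (7), and average over $b$. The Cauchy–Schwarz inequality and (6) give (5). ∎

## 4. Proof of Theorem 1

In this section $p=p_\theta$, and $\mathbb E$ denotes integration in $\theta$.

**Lemma 5.** *Under either hypothesis of Theorem 1, $\mathbb E\,\Delta_A([0,A])=o(A)$ as $A\to\infty$.*

*Proof.* **Case $1<\alpha\le3$.** Take $J=[0,A]$. The kernel $K_t(\lambda)=|\int_0^te^{i\lambda t'}dt'|^2$ satisfies $K_t(\lambda)\le4/\lambda^2$ and $\int K_t=2\pi t$. We have
$$\mathbb E\,Q(t)^2=\iint K_t(\xi+\lambda)\,d\pi_A(\xi)\,d\rho(\lambda).$$
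Use the support property in (4) when $|\lambda|\le\nu A^\beta/2$, and the density bound otherwise. For $0\le t\le A$, this gives
$$\mathbb E\,Q(t)^2\le CA^{-2\beta}\|P\|_2^2+CA^{1-\beta}\rho\{|\lambda|>\nu A^\beta/2\}=:e_A^2.$$
Since $A^{1-\beta}=(A^\beta)^{2s_\alpha}$ and $P\in H^{s_\alpha}_\sigma$, we have $e_A\to0$. By (5),
$$\mathbb E\,\Delta_A([0,A])\le CA\big(e_A+e_A^2+A^{-\beta}\|P\|_2\,e_A\big)=o(A).$$

**Case $\alpha>3$.** Now $\beta>1$, and $q=q_\alpha\in(1,2)$ has conjugate exponent $q'=1+\beta$. In particular, $\beta/q'=1/q$. For $1<r\le2$, the Hausdorff–Young inequality and (4) give
$$\|\hat f\|_{L^2(\pi_A)}\le\|\hat f\|_{L^{r'}(\pi_A)}\le CA^{-\beta/r'}\|f\|_{L^r(\mathbb R)}.\tag{8}$$

Fix $0<\delta<1$. Write $P=P_1+P_2$ with $\|P_1\|_q\le\delta$ and $|P_2|\le K$, and write $p=p_1+p_2$ accordingly. For each $\theta$, cut $[0,A]$ into at most
$$1+\frac1{\delta^qA}\int_0^A|p_1|^q$$
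intervals $J$, each with $\int_J|p_1|^q\le\delta^qA$. The displayed number has expectation at most $2$.

On each $J$, apply (8) with $r=q$ to $p_1$ and with $r=2$ to $p_2$. This gives
$$Q\le C\delta+CKA^{(1-\beta)/2}.$$
Also, $\int_J|p|\le(\delta+K)A$ by Hölder's inequality. Hence (5) gives $\Delta_A(J)\le C\delta A$ for all $A\ge A_0(\delta,K)$. By subadditivity, $\mathbb E\,\Delta_A([0,A])\le2C\delta A$ for these $A$. Since $\delta$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.* Discard the invariant null set of $\theta$ for which $p_\theta$ is not locally integrable. The invertible map
$$F(\theta,z)=(\sigma_1\theta,\Phi_{[0,1]}z)$$
preserves $\bar\mu=\mu\otimes\mathrm{Leb}$.

Suppose that $W$ is a wandering set, meaning that the sets $F^nW$ are pairwise disjoint, and that $\bar\mu(W)>0$. By Birkhoff's theorem, $\sup_{n\ge1} n^{-1}\int_0^n|p_\theta|$ is finite almost everywhere. Using (3), we may shrink $W$, keeping its measure positive, so that for some $K$,
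$$a^{1+\beta}\le K(1+n)\quad\text{on }F^nW\text{ for all }n\ge0.$$

Let $A$ be an integer with $A^\beta\ge K$, let $b\in[A,2A]$, and put $B=M\times D_b$. The set $W'=\bigcup_{0\le n<A}F^nW$ lies in $B$, has measure $A\bar\mu(W)$, and is wandering for $F^A$.

Since $\bar\mu(B)<\infty$, almost every point of $W'$ visits $B$ only finitely often under $F^A$. Its last visit lies in $B'=B\setminus F^{-A}B$. Therefore
$$A\bar\mu(W)\le\sum_{n\ge0}\bar\mu(F^{An}W'\cap B')\le\bar\mu(B')\le\mathbb E\,|\Phi_{[0,A]}(D_b)\,\triangle\,D_b|.$$
Averaging over $b$ and letting $A\to\infty$ contradicts Lemma 5.

Thus neither $F$ nor $F^{-1}$ has a wandering set of positive measure. By Halmos's recurrence theorem, almost every point of any measurable set returns to that set infinitely often, in both time directions. Apply this to a countable base of $M\times\mathbb R^2$ and use Fubini's theorem. ∎

*Proof of Corollary 2.* The escaping set in [S1] consists of pairs $(v_0,t_0)$ with $x(t_0)=0$ and $\dot x(t_0)=v_0<0$, for which the velocities $v_n$ at the successive downward zeros $t_n$ tend to $-\infty$.

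For such a solution, $t_n\to\infty$ by (3). Since $p_\theta$ is bounded, (2) and (3) show that $t_{n+1}-t_n\le1$ for large $n$, and then that $a(t)\to\infty$. So $z(0)\in E_\theta$. The map $(v_0,t_0)\mapsto z(0)$ is $C^1$, with Jacobian of modulus $|v_0|\ne0$. Hence preimages of null sets are null. ∎

## 5. Trapping by self-similar pulses

The rest of the paper proves Theorem 3. Put
$$\kappa=2+\beta,\qquad\gamma=\beta/\kappa,\qquad I=a^\kappa.$$
The area element is $\kappa^{-1}d\varphi\,dI$. Free motion is $\dot\varphi=I^\gamma$, $\dot I=0$, and with forcing we have $\dot I=\kappa I^{1/\kappa}c'(\varphi)\,p$.

Let $Z_b$ be the scaling $(\varphi,a)\mapsto(\varphi,ba)$. If $z(t)$ is a solution with forcing $p(t)$, then $Z_bz(b^\beta t)$ is a solution with forcing $b^\alpha p(b^\beta t)$.

**The pulse.** We fix $\ell>0$, an angle $\varphi_*$, and a function $0\le\psi\in C_c^\infty((0,\ell))$, such that $c>0$ on $[\varphi_*,\varphi_*+\ell]$ and
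$$g(\varphi):=\kappa\int\psi(t)\,c'(\varphi+t)\,dt\quad\text{satisfies}\quad g(\varphi_*)=1,\quad\gamma g'(\varphi_*)=-\tfrac32.\tag{9}$$
This is possible for the following reason. On $(-\tau/4,0)$ we have $c,c'>0$, and $c''/c'$ runs from $0$ to $-\infty$. For nonzero $\psi\geq0$, the ratio $g'/g$ tends to $c''/c'$ locally uniformly on this interval as $\ell\to0$. The intermediate value theorem gives $\varphi_*$, and we then multiply $\psi$ by a positive constant.

**Steps.** Let $0<\varepsilon<1/\ell$. A *step* of scale $b$ and strength $\eta$ is the forcing
$$\eta\,\varepsilon\,b^\alpha\psi(b^\beta t),\qquad0\le t\le b^{-\beta}/\varepsilon.$$
Let $\Psi_{\varepsilon,\eta}$ be the evolution through a step of scale $1$, followed by the map $I\mapsto I/(1+\varepsilon)$. Put $b_i=b(1+\varepsilon)^{i/\kappa}$. By scaling, consecutive steps of scales $b_0,\dots,b_{k-1}$ and strengths $\eta_0,\dots,\eta_{k-1}$ act by
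$$Z_b\zeta\longmapsto Z_{b_k}\Psi_{\varepsilon,\eta_{k-1}}\cdots\Psi_{\varepsilon,\eta_0}\zeta.\tag{10}$$

**Lemma 6.** *For every integer $m\ge1$ there are $C,\varepsilon_0>0$ and $r\in(0,1)$ with the following property. For $0<\varepsilon<\varepsilon_0$ there is a Borel set*
$$\mathcal T_\varepsilon\subset\{\tfrac12\le a\le2\},\qquad|\mathcal T_\varepsilon|\ge\varepsilon^{1/m}/C,$$
*such that if $\zeta\in\mathcal T_\varepsilon$, $k\ge0$, and $\eta,\eta'$ are independent and uniform on $[1-r,1]$, then the point*
$$\zeta'=\Psi_{\varepsilon,\eta'}\Psi_{\varepsilon,\eta}\Psi_{\varepsilon,1}^k\zeta$$
*satisfies $|I(\zeta')-I(\zeta)|\le C\varepsilon$, and its law has density at most $C/\varepsilon$ with respect to area.*

*Proof.* **A local model.** Evolve for time $\ell$ with forcing $e\psi$, and then evolve freely for time $-\ell$. The resulting area-preserving map has the form
$$(\varphi,I)\mapsto(\varphi+ef_1,\ I+ef_2).$$
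The functions $f_i(e,\varphi,I)$ are $C^\infty$ near $(0,\varphi_*,1)$, because $c$ is $C^\infty$ where it is positive. Moreover, $f_2(0,\varphi,1)=g(\varphi)$. A step of scale $1$ is this map with $e=\eta\varepsilon$, followed by free motion for time $1/\varepsilon$.

Call $I_0$ *resonant* if $I_0^\gamma\in\varepsilon\tau\mathbb Z$. For a resonant $I_0$ near $1$, write $I=I_0+\varepsilon w$. Then $\Psi_{\varepsilon,\eta}$ becomes
$$\varphi\mapsto\varphi+\varepsilon\eta f_1+\frac{(I_0+\varepsilon(w+\eta f_2))^\gamma-I_0^\gamma}{\varepsilon},\qquad w\mapsto\frac{w+\eta f_2-I_0}{1+\varepsilon},\tag{11}$$
where $f_i=f_i(\eta\varepsilon,\varphi,I_0+\varepsilon w)$.

Formula (11) defines a smooth family of maps for all $(\varepsilon,I_0,\eta)$ near $(0,1,1)$, whether or not $I_0$ is resonant. Its Jacobian determinant is identically $(1+\varepsilon)^{-1}$. At $(\varepsilon,I_0)=(0,1)$ it is
$$(\varphi,w)\mapsto\big(\varphi+\gamma(w+\eta g(\varphi)),\ w+\eta g(\varphi)-1\big).\tag{12}$$
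For $\eta=1$, this map fixes $\zeta_*=(\varphi_*,-1)$. By (9), its derivative $\mathsf L$ at $\zeta_*$ has determinant $1$ and trace $1/2$. So the eigenvalues are nonreal and lie on the unit circle. They are not roots of unity, since $1/2$ is not an algebraic integer.

**The traps.** Take $\eta=1$. For $\lambda=(\varepsilon,I_0)$ near $(0,1)$, the map (11) has a fixed point $\zeta_\lambda$ that depends smoothly on $\lambda$. In the variable $y=(\varphi,w)-\zeta_\lambda$, the map equals $(1+\varepsilon)^{-1/2}S_\lambda$, where $S_\lambda$ preserves area and fixes $0$.

We use the Birkhoff normal form of finite order [SM, §23]. For $\lambda$ in a neighbourhood of $(0,1)$ depending on $m$, there is a local coordinate $Y_\lambda(y)\in\mathbb C$, vanishing at $0$, in which $S_\lambda$ is
$$Y\mapsto Ye^{i\phi_\lambda(|Y|^2)}+O(|Y|^{2m+1}),$$
with $\phi_\lambda$ a real polynomial. Its construction involves only finitely many nonzero divisors. So the coordinate is smooth in $(\lambda,y)$, and the remainder is uniform in $\lambda$.

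The function $\Gamma=|Y_\lambda|^2$ is a positive definite quadratic form in $y$, up to an error $O(|y|^3)$. On a small ball independent of $\lambda$, we therefore have
$$\Gamma\circ S_\lambda\le\Gamma+C\Gamma^{m+1},\qquad y\cdot\nabla\Gamma\ge\Gamma.$$
The second inequality implies $\Gamma(ty)\le t\,\Gamma(y)$ for $0\le t\le1$. Hence, for small $\varepsilon>0$,
$$\Gamma\big((1+\varepsilon)^{-1/2}S_\lambda y\big)\le(1+\varepsilon)^{-1/2}\big(1+C\Gamma(y)^m\big)\Gamma(y)\le\Gamma(y)$$
whenever $C\Gamma(y)^m\le\varepsilon/3$. The part of the ball where this condition holds is thus forward invariant. We call it a *trap*. Its diameter tends to $0$ with $\varepsilon$, and its $(\varphi,w)$-area is at least $\varepsilon^{1/m}/C$.

Let $\mathcal T_\varepsilon$ be the union of the traps belonging to the resonant $I_0$ in a small fixed neighbourhood of $1$. The spacing of these values is comparable to $\varepsilon$, so there are at least $1/(C\varepsilon)$ of them. The traps are disjoint, since $w$ is as close to $-1$ as we wish on each. Each has area at least $\varepsilon^{1+1/m}/C$ in the plane. This proves the area bound.

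**The last two steps.** Compose (12) with strengths $\eta$ and then $\eta'$, starting from $\zeta_*$. At $\eta=\eta'=1$, the partial derivatives with respect to $\eta$ and $\eta'$ are $\mathsf Lv$ and $v$, where $v=(\gamma,1)$. They are linearly independent, because $\mathsf L$ has no real eigenvector.

Choose $r$ and the neighbourhoods above small enough. Then, for every starting point in a trap, the derivative of the two-step map $(\eta,\eta')\mapsto(\varphi,w)$ is uniformly close to the invertible matrix $(\mathsf Lv,v)$ on the square $[1-r,1]^2$. This map is therefore injective, with Jacobian bounded below. So $\zeta'$ has bounded density in $(\varphi,w)$, and its $w$-coordinate is bounded. Both remaining assertions follow. ∎

## 6. Random bursts

Fix $\delta>0$, sufficiently small in terms of $\alpha,q,s$, and apply Lemma 6 with some $m\ge4/\delta$. Constants may now depend on these choices, but not on the large parameter $V$.

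Define the shell
$$\mathcal S_V=\{V^{(1-3\delta)/\kappa}\le a\le V^{1/(1+\beta)}\}.$$
Let $\mathcal A_V$ be the set of powers of two in $[\frac12V^{(1-3\delta)/\kappa},V^{1/(1+\beta)}]$. For $A\in\mathcal A_V$, put
$$\varepsilon=V^{3\delta}A^{-1-\beta}.$$
For small $\delta$ and large $V$, we have $V^{-1}\le\varepsilon\le V^{-1/4}$ and $\varepsilon A^\kappa=V^{3\delta}A\le V$.

Let $L$ be the least positive integer such that
$$\varepsilon A^\kappa\sum_{k=1}^L(1+\varepsilon)^k\ge V.\tag{13}$$
Minimality gives
$$L\le2V^{1-3\delta}/A,\qquad(1+\varepsilon)^L\le2+V/A^\kappa\le CV^{3\delta}.\tag{14}$$

A *train* is a random forcing with the following parameters. Each is drawn according to the stated law, conditionally on the preceding ones.

1. $A$ is uniform in $\mathcal A_V$. It determines $\varepsilon$ and $L$.
2. $b$ is uniform in $[A/2,4A]$.
3. $t_*$ is uniform in $[0,2^\beta\tau b^{-\beta}]$.
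4. $k\in\{1,\dots,L\}$ has probability proportional to $(1+\varepsilon)^k$.
5. $(\eta,\eta')$ is uniform in $[1-r,1]^2$.

The train is zero for time $t_*$. It then consists of $k+2$ steps, of scales $b_0,\dots,b_{k+1}$ and strengths $1,\dots,1,\eta,\eta'$. By (14), all this takes time at most $CL/(\varepsilon A^\beta)\le CV^{1-6\delta}$.

Put $R=\lceil V^\delta\rceil$, and extend the train by zero to the fixed length $V^{1-4\delta}/R$. A *$V$-burst* consists of $R$ independent trains in succession. It has length $V^{1-4\delta}$.

Suppose that a solution is at $(\varphi,a)$, with $a>0$, when a train starts. We say that the train *captures* the solution if the point $\zeta$ with angle $\varphi+t_*a^\beta$ and amplitude $a/b$ lies in $\mathcal T_\varepsilon$. A burst captures the solution if at least one of its trains does.

**Lemma 7.** *For large $V$, a $V$-burst has the following properties.*

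*(a) For every starting point, the probability that the solution lies in $\mathcal S_V$ at the start of every train, but is never captured, is at most $V^{-\delta}$.*

*(b) For every starting point and every Borel set $X$,*
$$\mathbb P(\text{the solution is captured and ends in }X)\le C|X|/V.$$

*(c) For each $A\in\mathcal A_V$, the trains with parameter $A$ are supported on a set of total length at most $CV^{1-2\delta}A^{-1-\beta}$. Their $j$-th derivatives are bounded by $C_jV^{(9+3j)\delta}A^{(1+j)\beta}$. The whole burst satisfies $\int|p|\le V^{1-4\delta}$.*

*Proof.* (a) Consider one train and a starting point $(\varphi,a)\in\mathcal S_V$. With probability at least $1/(C\log V)$, we have $A\le a<2A$. Given this, $a/b$ has density bounded below on $[\frac12,2]$. For each value of $a/b$ in this range, $t_*a^\beta$ is uniform on an interval of length between $\tau$ and $4^\beta\tau$. So $\zeta$ has density bounded below on the annulus containing $\mathcal T_\varepsilon$.

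The train therefore captures the solution with probability at least
$$\frac{V^{-1/m}}{C\log V}\ge V^{-\delta/2}.$$
Conditioning successively on the earlier trains bounds the probability in (a) by $(1-V^{-\delta/2})^R\le V^{-\delta}$.

(b) First consider one train. Fix values of $A,b,t_*$ for which capture occurs. By (10) and Lemma 6, given $k$, the position after the last step has density at most
$$\frac{C}{\varepsilon A^\kappa(1+\varepsilon)^k}.$$
It lies in the annulus
$$\big|\log I-\log(b^\kappa I(\zeta))-(k+2)\log(1+\varepsilon)\big|\le C\varepsilon.$$
The remaining free motion preserves both properties. As $k$ varies, these annuli have bounded overlap. By (13), the probability of the value $k$ is at most $\varepsilon A^\kappa(1+\varepsilon)^k/V$. So, conditionally on capture, the position at the end of the train has density at most $C/V$.

For a burst, split the capture event according to the first train that captures. The later trains are independent of that train and of the earlier ones. They act by area-preserving maps, so they preserve the density bound. Summing over these disjoint events proves (b).

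(c) By (14), there are at most $R(L+2)\le CV^{1-2\delta}/A$ pulses with parameter $A$. Their scales lie in $[A/2,CAV^{3\delta/\kappa}]$. So each pulse has support of length at most $CA^{-\beta}$, and its $j$-th derivative is bounded by $C_j\varepsilon(AV^{3\delta/\kappa})^{\alpha+j\beta}$. Since $\alpha<2\kappa$ and $\beta<\kappa$, this gives the first two assertions. Summing over $A$, we get
$$\int|p|\le C\sum_{A\in\mathcal A_V}\frac{V^{1+7\delta}}A\le CV^{1+7\delta-(1-3\delta)/\kappa}\le V^{1-4\delta}$$
for small $\delta$ and large $V$. ∎

## 7. Proof of Theorem 3

Take $V_1$ large, and put
$$V_{n+1}=V_n^{1+\delta},\qquad T_n=V_n^{1-3\delta},\qquad\ell_n=V_n^{1-4\delta}.$$

### Step 1. Construction of $P$

Let $\Sigma=\{\theta\in\mathbb T^N:\theta_1=0\}$. The flow returns to $\Sigma$ after time $1/|\omega_1|$. Since $N\ge2$ and $\omega$ is rationally independent, the return map is a translation without periodic points. So for each $n$ we can partition $\Sigma$ into finitely many Borel *cells of level $n$*, each so small that no orbit visits it twice within time $5T_{n+1}$.

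Construct a Borel set $B_n\subset\Sigma$ by going through these cells in order. From each cell, add the points $\theta$ for which no point $\sigma_t\theta$ with $|t|<T_n$ has been added before. Visits to $B_n$ are then at least $T_n$ apart. Every visit to $\Sigma$ is within time $T_n$ of a visit to $B_n$. Hence, along every orbit, the gaps between visits to $B_n$ lie in $[T_n,3T_n]$.

Attach a $V_n$-burst to every cell of level $n$, independently for all cells and all levels.

Given $\theta$, each time $t$ with $\sigma_t\theta\in B_n$ opens a *window* $[t,t+\ell_n]$ of level $n$. Keep a window if it meets no window of higher level. On a kept window, let $p_\theta$ be the burst attached to the level-$n$ cell containing $\sigma_t\theta$. Elsewhere, put $p_\theta=0$.

Kept windows are disjoint and have length at least $\ell_1$, so $p_\theta\in C^\infty(\mathbb R)$. The construction commutes with time translation. Therefore $p_\theta(t)=P(\sigma_t\theta)$, where $P(\theta)=p_\theta(0)$. This function is jointly Borel in $\theta$ and the parameters of the bursts.

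### Step 2. Regularity

Write $P=\sum_n\sum_{A\in\mathcal A_{V_n}}P_{n,A}$, where $P_{n,A}$ collects the trains of level $n$ with parameter $A$. Windows of level $n$ open at least $T_n$ apart. By Lemma 7(c) and invariance of the measure, $P_{n,A}$ and its derivatives along the flow vanish outside a set of measure at most $CV_n^\delta A^{-1-\beta}$. Writing $\partial$ for the derivative along the flow, we obtain, for every $\tilde q\ge1$,
$$\|\partial^jP_{n,A}\|_{\tilde q}\le C_jV_n^{(10+3j)\delta}A^{(1+j)\beta-(1+\beta)/\tilde q}.\tag{15}$$

For $j=0$ and $\tilde q=q<q_\alpha$, the exponent of $A$ is negative.

If $\alpha<3$, fix an integer $j>s$. Hölder's inequality for the spectral measure gives $\|f\|_{H^s_\sigma}\le\|f\|_2^{1-s/j}\|f\|_{H^j_\sigma}^{s/j}$. So (15) yields
$$\|P_{n,A}\|_{H^s_\sigma}\le CV_n^{(10+3j)\delta}A^{\beta(s-s_\alpha)},$$
and the exponent of $A$ is again negative.

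These negative exponents do not depend on $\delta$, and $A\ge V_n^{1/(2\kappa)}$. For small $\delta$, both bounds are therefore summable over $A$ and $n$. Thus $P$ has the required regularity for every choice of the bursts.

### Step 3. The first window of each level

The set of $\theta$ for which a window of level $k$ meets $[0,4T_n]$ has measure at most $(4T_n+\ell_k)/T_k$. These numbers are summable over all pairs $k>n$. By the Borel–Cantelli lemma, for almost every $\theta$ there is an $n_0$ such that, for all $n\ge n_0$, no window of level above $n$ meets $[0,4T_n]$. Fix such a $\theta$.

For $n\ge n_0$, let $J_n$ be the first window of level $n$ that opens at a nonnegative time. It lies in $[0,4T_n]$, it is kept, and it precedes $J_{n+1}$. By the choice of the cells:

$(*)$ *The cell used for $J_n$ is used for no other window meeting $[0,4T_{n+1}]$.*

By Lemma 7(c), the integral of $|p_\theta|$ over a kept window is at most the length of the window. Hence
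$$\int_0^{4T_n}|p_\theta|\le4T_n+2\ell_n\le6T_n\qquad(n\ge n_0).\tag{16}$$

### Step 4. Escape

Fix $n_1\ge n_0$. Choose $z(0)$ uniformly in the disc $\{I\le V_{n_1}\}$, independently of the bursts.

For $n>n_1$, let $t_n$ be the right endpoint of $J_n$, and let $G_n$ be the event that the burst in $J_n$ captures the solution. Put $t_{n_1}=0$, and let $G_{n_1}$ be the sure event.

Let $n\ge n_1$. Suppose that $X$ is a set determined measurably by the forcing on $[t_n,t_{n+1}]$, and that always $|X|\le CV_n^{1-\delta}$. Then
$$\mathbb P\big(G_n\text{ and }z(t_n)\in X\big)\le CV_n^{-\delta}.\tag{17}$$
For $n=n_1$, this follows from the choice of $z(0)$. For $n>n_1$, condition on $z(0)$ and on all bursts except the one used in $J_n$. By $(*)$, these data determine both $X$ and the position at the start of $J_n$. Lemma 7(b) then gives (17).

We apply (17) twice.

**Capture at the next level.** By (3) and (16), on $[0,t_{n+1}]$ we have
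$$a^{1+\beta}\le V_{n_1}+CT_{n+1}\le V_{n+1}.$$
So at the start of a train in $J_{n+1}$, the solution can lie outside $\mathcal S_{V_{n+1}}$ only if $I<V_{n+1}^{1-3\delta}$. There are $\lceil V_{n+1}^\delta\rceil$ trains. By area preservation, the positions at time $t_n$ that lead to this for at least one train form a set of area at most
$$CV_{n+1}^{1-2\delta}\le CV_n^{1-\delta}.$$
By $(*)$, the burst in $J_{n+1}$ is independent of the position at its start. Hence (17) and Lemma 7(a) give
$$\mathbb P(G_n\setminus G_{n+1})\le CV_n^{-\delta}.\tag{18}$$

**No return to low energy.** By (16), we can cut $[t_n,t_{n+1}]$ into at most $7T_{n+1}$ intervals, each with $\int|p_\theta|\le1$. By (3), a solution that meets $\{I\le V_n^\delta\}$ during one of these intervals satisfies $I\le CV_n^\delta$ at its left endpoint. So the positions at time $t_n$ that lead to such a visit form a set of area at most
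$$CT_{n+1}V_n^\delta\le CV_n^{1-\delta}.$$
By (17),
$$\mathbb P\Big(G_n\text{ and }\min_{[t_n,t_{n+1}]}I\le V_n^\delta\Big)\le CV_n^{-\delta}.\tag{19}$$

Now sum (18) and (19) over $n\ge n_1$. With probability at least $1-C\sum_{n\ge n_1}V_n^{-\delta}$, every $G_n$ occurs, and $I>V_n^\delta$ on $[t_n,t_{n+1}]$ for every $n\ge n_1$. Since $t_n\to\infty$, the solution then escapes.

The expected proportion of nonescaping points in $\{I\le V_{n_1}\}$ therefore tends to $0$ as $n_1\to\infty$. By Fatou's lemma, for almost every choice of the bursts this proportion tends to $0$ along a subsequence. In that case $|E_\theta|=\infty$.

This holds for almost every $\theta$. By Fubini's theorem, there is a single choice of the bursts for which $|E_\theta|=\infty$ for almost every $\theta$. Together with Steps 1 and 2, this proves Theorem 3. ∎
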